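# The Exact Trade-off Between Delay, Dummy Traffic, and Leakage in a Timing Side Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter that conceals the timing of a packet stream by delaying packets and inserting dummy packets is considered. On every realization, the mean delay per packet may not exceed $D$, and the number of dummies per real packet may not exceed $\kappa$. Secrecy is measured by the factor by which the transmissions can raise an eavesdropper's probability of a successful guess. The smallest achievable leakage rate is found in closed form for all $D>0$, $\kappa\ge0$, and packet rates $\lambda$. It is attained by a causal mechanism that knows nothing about the traffic, and mechanisms that see the entire future do no better. In continuous time without dummies it equals $\lambda\log(1+1/(\lambda D))$. The optimal exponent of a successful guess is derived for geometric arrivals. The leakage formula is also shown to be the value of the Giles–Hajek jamming game under an average-delay constraint, and the capacity of the corresponding covert timing channel.

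## I. Introduction

Encryption hides what a packet contains but not when it is sent. The timing alone can be damaging: the gaps between SSH packets, for instance, help an eavesdropper recover passwords [2]. A transmitter that must deliver every packet has two defenses. It can hold packets back, and it can send dummy packets that look like real ones. Both are costly, so one would like to know how much must leak for a given budget of each, and which mechanism leaks no more.

Issa and Wagner [1] abstracted this question as the *information blurring system*. They found the best exponent of the probability of a successful guess for a memoryless source, a per-letter distortion constraint, and a noncausal encoder. They offered this as a baseline for more realistic models, naming causal encoding as one refinement. The timing problem itself differs from that baseline in two ways. The transmitter does not know future arrivals. Moreover, delay accumulates through the backlog, so it is not a per-letter distortion and the method of types does not apply.

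In this paper, we solve the timing problem with both features present. As in [1], the constraints must hold on every realization. We obtain the following.

- The minimum leakage rate is an explicit combination of four geometric entropies (Theorem 1). One causal mechanism attains it at all packet rates simultaneously, so causality costs nothing.
- The same mechanism attains the optimal guessing exponent for every geometric source (Theorem 2).
- The minimum leakage rate is also the value of the game between a covert sender and a jammer with these budgets, and the capacity of the jammed channel (Theorem 3). Giles and Hajek [4] posed this game for jammers that only delay. To our knowledge, only bounds were known under an average-delay constraint.
- In continuous time the minimum is $\lambda\log(1+1/(\lambda D))$ without dummies. With dummies, it increases to $(\sqrt{1+\kappa}-\sqrt{\kappa})^2/D$ as $\lambda\to\infty$ (Theorem 4).

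The proofs rest on one family of release rules. Relative to a fixed memoryless output law, the log-likelihood ratio of such a rule is exactly an affine function of the total delay, the number of dummies, and the number of delivered packets. For achievability, we treat the coefficients of this function as prices and adjust them online. For the converse, we exhibit a bursty source for which the rule produces precisely that memoryless output.

Our scope has limits. For non-geometric sources and for approximate guessing, we bound the guessing exponent but do not determine it. When the transmitter may send at most one packet per slot, we solve only the noncausal problem without dummies.

## II. Secrecy Metric and Earlier Work

Let $f(y|x)$ be a channel and $\mathcal X$ a set of possible inputs. The *maximal leakage* of Issa, Wagner, and Kamath [3] is
$$\mathcal L=\log\sum_y\max_{x\in\mathcal X}f(y|x).$$
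It controls the metric of [1] for all sources and distortion functions at once. Indeed, suppose $X\sim P$ on $\mathcal X$, and a guess $\hat x$ succeeds when $X\in S(\hat x)$. Any rule $\hat x(y)$ then succeeds with probability
$$\sum_y\sum_{x\in S(\hat x(y))}P(x)f(y|x)\le e^{\mathcal L}\max_{\hat x}P(S(\hat x)).$$
The last factor is the success probability of a blind guess. The best rule attains equality for a uniform source and exact guessing. Liao *et al.* [5] express the minimum leakage under a general hard constraint as an optimization over output distributions. For timing, the dimension of that problem grows exponentially with the horizon.

Work on timing has mostly treated particular mechanisms or classes of mechanisms. An exponential server, periodic dumping, and dummy injection are evaluated in [3]. Sathyavageeswaran *et al.* [6] optimize leakage against age of information within two classes of policies. Liu *et al.* [7] optimize over memoryless defenses, and leave adaptive causal defenses open in their model.

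Two earlier works are closest to ours. Li, Khisti, and Mahajan [8] minimize mutual information over all causal policies for a known i.i.d. source and a finite battery, which acts as a buffer. Their optimal policy keeps the state independent of past outputs. Our converse uses the same invariance, and without dummies our basic rule has the form of their policy. Here, however, the source is unknown, dummies are allowed, and the converse covers noncausal mechanisms. Giles and Hajek [4] study jammers that delay packets. They found a saddle point for a *maximum*-delay constraint in continuous time, and gave bounds for an *average*-delay constraint. The results of Anantharam and Verdú [9] and of Sundaresan and Verdú [10] constrain service times, which exclude the time spent waiting in the queue.

We borrow several tools. The output property in Lemma 5 is in the tradition of Burke's theorem [11]; Martin [12] proves a version for Bernoulli–geometric batches with a different server. The marking rule of Section III-A is a discrete relative of Hammersley's process [13], [14]. The price adjustment draws on Blackwell approachability [15], online gradient descent [16], and virtual queues [17].

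## III. Timing Blurring System

Let $\mathbb N=\{0,1,\dots\}$. Time consists of $n$ slots. In slot $t$, $x_t\in\mathbb N$ packets arrive and $y_t\in\mathbb N$ packets are transmitted. We write $x=(x_1,\dots,x_n)$ and $|x|=\sum_t x_t$. Starting from $q_0=0$, define
$$k_t=q_{t-1}+x_t,\quad d_t=\min(k_t,y_t),\quad q_t=(k_t-y_t)^+,\quad b_t=(y_t-k_t)^+ .\tag{1}$$
Thus $k_t$ packets are available, $d_t$ of them leave, $q_t$ remain, and $b_t$ dummies are sent. The eavesdropper knows the mechanism and sees only $y$. The total delay and the number of dummies are
$$W(x,y)=\sum_t q_t,\qquad B(x,y)=\sum_t b_t .$$
Giving priority to real packets in (1) loses nothing: by induction, any other assignment of packets to the same transmissions leaves a backlog of at least $q_t$ in every slot.

Fix $D>0$ and $\kappa\ge0$. A pair $(x,y)$ is *admissible* if:

- (A1) Every packet is delivered: $q_n=0$.
- (A2) The mean delay is at most $D$: $W(x,y)\le D|x|$.
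- (A3) The overhead is at most $\kappa$: $B(x,y)\le\kappa|x|$.

A mechanism $f(y|x)$ is *feasible* if every pair with $f(y|x)>0$ is admissible. It is *causal* if $f(y|x)=\prod_t f_t(y_t|x^t,y^{t-1})$. Its leakage at packet rate $\lambda$ is
$$\mathcal L_n(f,\lambda)=\log\sum_y\max_{x:|x|\le n\lambda}f(y|x).\tag{2}$$
All logarithms are natural.

Let $G_a$ be the geometric distribution on $\mathbb N$ with mean $a$. Its entropy is $g(a)=(1+a)\log(1+a)-a\log a$. Let $\omega\ge0$ solve
$$\omega(1+\omega)=\lambda^2D(1+D)\kappa(1+\kappa),$$
and define
$$\begin{aligned}L(\lambda,D,\kappa)={}&g\big(\omega+\lambda(1+D)(1+\kappa)\big)-g\big(\omega+\lambda D(1+\kappa)\big)\\&-g\big(\omega+\lambda(1+D)\kappa\big)+g\big(\omega+\lambda D\kappa\big).\end{aligned}\tag{3}$$
We abbreviate this to $L(\lambda)$. The following properties are proved in the Appendix.

**Proposition 1.**

- (P1) $L$ is continuous on $[0,\infty)$ with $L(0)=0$. On $(0,\infty)$ it is smooth, with $L'>0$ and $L''<0$.
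- (P2) As $\lambda\to\infty$, $L(\lambda)$ increases to
$$L_\infty=\log\Big(1+\big(\sqrt{D(1+\kappa)}+\sqrt{\kappa(1+D)}\big)^{-2}\Big).$$

**Theorem 1.** *For all $\lambda>0$, $D>0$, and $\kappa\ge0$,*
$$\lim_{n\to\infty}\frac1n\inf_{f\ \mathrm{feasible}}\mathcal L_n(f,\lambda)=L(\lambda,D,\kappa).$$
*The limit is attained by a sequence of causal feasible mechanisms $f_n^\star$ that does not depend on $\lambda$.*

**Theorem 2.** *Let the arrivals be i.i.d. with law $P=G_{\lambda_0}$, $\lambda_0>0$. Let $P_c(f)=\sum_y\max_xP^n(x)f(y|x)$ be the probability that the eavesdropper guesses $x$ correctly. Then*
$$\lim_{n\to\infty}-\frac1n\log\inf_{f\ \mathrm{feasible}}P_c(f)=\min_{\lambda\ge0}\big[D(G_\lambda\|P)+g(\lambda)-L(\lambda,D,\kappa)\big],$$
*where $D(\cdot\|\cdot)$ is relative entropy. The mechanisms $f_n^\star$ attain this exponent for every $\lambda_0$.*

*Remark 1.* Without dummies, $L=g(\lambda+\lambda D)-g(\lambda D)$. This is the capacity of a channel with mean input $\lambda$ and additive geometric noise whose mean is the permitted backlog $\lambda D$.

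*Remark 2.* Formula (3) is symmetric in $D$ and $\kappa$. Exchanging the delay budget, in slots, with the dummy budget, in packets, leaves the leakage unchanged.

For $s>0$, define
$$h(s)=\max_{\lambda\ge0}\,[L(\lambda)-s\lambda],$$
and let $\lambda(s)$ be the maximizer. By Proposition 1, $h$ is nonnegative, convex, and continuous, and $\lambda(s)\le L_\infty/s$. Also, $h(s)+s\lambda=L(\lambda)$ when $s=L'(\lambda)$.

### A. A Family of Release Rules

A rule is specified by three positive prices: $u$ for delay, $v$ for dummies, and $c$ for real packets. If $\kappa=0$, we take $v=\infty$ throughout, with $e^{-\infty}=0$ and $\infty\cdot0=0$, and we omit derivatives and updates in $v$. Put
$$z=e^{-u},\qquad\rho=e^{-c},\qquad\sigma=\rho e^{-v}.$$
Let $w(0)=1$, and $w(y)=1-z$ for $y\ge1$. When $k$ packets are available, the rule transmits $y\in\mathbb N$ packets with probability
$$K(y|k)=\frac{1-\sigma}{1-z\sigma}\,w(y)\,z^{q}\sigma^{b},\qquad q=(k-y)^+,\quad b=(y-k)^+.\tag{4}$$
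For $\sigma=0$, the rule marks each waiting packet independently with probability $1-z$. It then releases the last marked packet together with all packets ahead of it.

Define the probability distribution
$$r(y)=\frac{1-\rho}{1-z\rho}\,w(y)\rho^y$$
and the function
$$F(u,v,c)=\log\frac{(1-z\rho)(1-\sigma)}{(1-\rho)(1-z\sigma)}=\sum_{j\ge1}\frac{e^{-jc}(1-e^{-ju})(1-e^{-jv})}{j}.\tag{5}$$

**Lemma 2.** *For each $k$, $K(\cdot|k)$ is a probability distribution. With $d=\min(k,y)$,*
$$K(y|k)=r(y)\exp\{F-uq-vb+cd\}.\tag{6}$$
*Under $K(\cdot|k)$, each of the events $\{uq>M\}$ and $\{vb>M\}$ has probability at most $e^{-M}$, for every $M>0$.*

*Proof.* For every $k$,
$$\sum_{y=0}^k w(y)z^{k-y}=z^k+(1-z)(1+z+\dots+z^{k-1})=1.\tag{7}$$
The terms $y>k$ add $(1-z)\sigma/(1-\sigma)$. The total is $(1-z\sigma)/(1-\sigma)$, so (4) is normalized. Identity (6) follows from $y=d+b$.

For an integer $i\ge1$, applying (7) to $k-i$ gives $\Pr(q\ge i)\le z^i=e^{-ui}$. Direct summation gives $\Pr(b\ge i)=(1-z)\sigma^i/(1-z\sigma)\le e^{-vi}$. ∎

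We call $(u,v,c)$ *matched to* $\lambda$ if
$$\partial_uF=\lambda D,\qquad\partial_vF=\lambda\kappa,\qquad-\partial_cF=\lambda.\tag{8}$$
The next proposition is also proved in the Appendix.

**Proposition 3.**

- (P3) Exactly one triple is matched to each $\lambda>0$. For this triple, $s=c-uD-v\kappa$ satisfies $s=L'(\lambda)$ and $F+s\lambda=L(\lambda)$.
- (P4) For all $s,u,v>0$, $\;F(u,v,s+uD+v\kappa)\le h(s)$.

### B. Achievability for the Transmitter

With fixed prices, rule (4) can exceed the budgets, and by (6) it leaks too much when it underspends them. We therefore let the prices follow the spending.

Let $M=\lceil n^{1/9}\rceil$ and $\eta=M^{-6}$. Divide slots $1,\dots,n-1$ into $J\le2n/M$ consecutive blocks of lengths $n_j\le M$. Start with $(u_1,v_1,s_1)=(2M,2M,1)$. The mechanism $f_n^\star$ operates as follows.

1. In block $j$, let $K_j$ and $r_j$ correspond to the prices $u_j$, $v_j$, and $c_j=s_j+u_jD+v_j\kappa$. In each slot, draw $y_t$ from $K_j(\cdot|k_t)$ conditioned on $\{u_jq_t\le M,\ v_jb_t\le M\}$.
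2. Put $\tilde d_t=d_t\mathbf 1\{y_t\le M\}$. Let $W_j,B_j,N_j$ be the sums of $q_t,b_t,\tilde d_t$ over block $j$. At the end of the block, set
$$\begin{aligned}u_{j+1}&=\max\{1/M,\ u_j+\eta(W_j-DN_j)\},\\v_{j+1}&=\max\{1/M,\ v_j+\eta(B_j-\kappa N_j)\},\\s_{j+1}&=\Pi\big(s_j-\eta(N_j-n_j\lambda(s_j))\big),\end{aligned}$$
where $\Pi$ is the projection onto $[1/M,M]$.
3. In slot $n$, transmit $y_n=k_n$.

The mechanism is causal and depends only on $(n,D,\kappa)$.

**Proposition 4.** *The mechanism $f_n^\star$ is feasible. Moreover, there are probability distributions $R_n$ on $\mathbb N^n$ and numbers $\epsilon_n\to0$ such that, for all $x$, all $y$, and all $s\in[1/M,M]$,*
$$f_n^\star(y|x)\le R_n(y)\exp\{s|x|+nh(s)+\epsilon_n(n+|x|)\}.\tag{9}$$

*Proof.* Fix $(x,y)$ with $f_n^\star(y|x)>0$. This pair determines all the prices. Implied constants below depend only on $D$ and $\kappa$.

*Feasibility.* Since $u_j,v_j\ge1/M$, Step 1 gives $q_t,b_t\le M^2$. Hence $W_j,B_j,N_j$ are integers in $[0,M^3]$.

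If $u_j\le M$, then $u_{j+1}\le M+\eta M^3\le2M$. If $u_j>M$, then Step 1 forces $W_j=0$, so $u_{j+1}\le u_j$. Thus $u_j\le2M=u_1$ for all $j$, and
$$\eta\sum_j(W_j-DN_j)\le u_{J+1}-u_1\le0.$$
Step 3 gives $q_n=b_n=0$. Since $\sum_jN_j\le|x|$, conditions (A1) and (A2) follow. The same argument with $v_j$ gives (A3). If $\kappa=0$, no dummies are ever sent.

*A bound for one slot.* Let $\tilde r_j(y_t)=r_j(y_t)$ if $y_t\le M$, and $\tilde r_j(y_t)=1$ otherwise. Then
$$K_j(y_t|k_t)\le\tilde r_j(y_t)\exp\{h(s_j)+s_j\tilde d_t-u_j(q_t-D\tilde d_t)-v_j(b_t-\kappa\tilde d_t)\}.$$
For $y_t\le M$, this follows from (6) and (P4). For $y_t>M$, we have $\tilde d_t=0$, and it follows from $h\ge0$ and the bound $K\le e^{-uq-vb}$ implied by (4).

By Lemma 2, the conditioning in Step 1 multiplies probabilities by at most $(1-2e^{-M})^{-1}$. Writing $j(t)$ for the block containing $t$, we get
$$f_n^\star(y|x)\le(1-2e^{-M})^{-n}\,e^{\Gamma}\prod_{t<n}\tilde r_{j(t)}(y_t),\tag{10}$$
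where
$$\Gamma=\sum_j\big[n_jh(s_j)+s_jN_j+u_j(DN_j-W_j)+v_j(\kappa N_j-B_j)\big].$$

*A bound on $\Gamma$.* Suppose $\theta_{j+1}$ is the projection of $\theta_j-\eta\Delta_j$ onto a closed interval containing $\theta$. Then $(\theta_{j+1}-\theta)^2\le(\theta_j-\eta\Delta_j-\theta)^2$. Expanding and summing gives the standard inequality [16]
$$\sum_j(\theta_j-\theta)\Delta_j\le\frac{(\theta_1-\theta)^2}{2\eta}+\frac\eta2\sum_j\Delta_j^2.\tag{11}$$
We apply it three times. Each time, $|\theta_1-\theta|\le2M$ and $|\Delta_j|=O(M^3)$, so the right side is $O(M^8+J)=O(n/M)$.

For $u_j$, take $\Delta_j=DN_j-W_j$ and $\theta=1/M$. Since $\sum_j\Delta_j\le D|x|$,
$$\sum_ju_j(DN_j-W_j)\le D|x|/M+O(n/M).$$
The sum involving $v_j$ is likewise at most $\kappa|x|/M+O(n/M)$.

For $s_j$, take $\Delta_j=N_j-n_j\lambda(s_j)$ and $\theta=s$. The bound on $|\Delta_j|$ holds because $\lambda(s_j)\le ML_\infty$. Since $L(\lambda(s_j))\le h(s)+s\lambda(s_j)$,
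$$n_jh(s_j)+s_jN_j\le n_jh(s)+sN_j+(s_j-s)\Delta_j.$$
Adding the three estimates yields
$$\Gamma\le s|x|+nh(s)+O\big((n+|x|)/M\big).\tag{12}$$

*The reference distribution.* The product in (10) depends on $x$ only through the price sequence. That sequence is determined by the integers $(W_j,B_j,N_j)$, so there are at most $(M^3+1)^{3J}=e^{o(n)}$ possibilities. Let $\gamma=M^{-1/2}$ and define
$$\tilde R(y)=e^{-\gamma|y|}\sum_{\text{price sequences}}\ \prod_{t<n}\tilde r_{j(t)}(y_t).$$
For any prices, $\sum_{i\ge0}\tilde r_j(i)e^{-\gamma i}\le1+\sqrt M e^{-\sqrt M}$. The last slot contributes $\sum_{i\ge0}e^{-\gamma i}\le1+\sqrt M$. Hence $\tilde R$ has total mass at most $e^{o(n)}$. Let $R_n$ be its normalization.

By feasibility, $|y|\le(1+\kappa)|x|$. The product in (10) is therefore at most $R_n(y)\exp\{\gamma(1+\kappa)|x|+o(n)\}$. Combining this with (10) and (12) proves (9). ∎

Every fixed $s>0$ lies in $[1/M,M]$ for large $n$. Taking $s=L'(\lambda)$ in (9) gives
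$$\mathcal L_n(f_n^\star,\lambda)\le nL(\lambda)+o(n),\tag{13}$$
which is the direct part of Theorem 1.

For Theorem 2, write $P^n(x)=(1+\lambda_0)^{-n}e^{-s_0|x|}$ with $s_0=\log(1+1/\lambda_0)$. Fix $s\in(0,s_0)$. For large $n$ we have $s+\epsilon_n\le s_0$, and (9) gives
$$P_c(f_n^\star)\le(1+\lambda_0)^{-n}e^{nh(s)+n\epsilon_n}.$$
Letting $s\uparrow s_0$, the exponent is at least $\log(1+\lambda_0)-h(s_0)$. This equals the expression in Theorem 2, because
$$D(G_\lambda\|P)+g(\lambda)=\log(1+\lambda_0)+s_0\lambda.\tag{14}$$

### C. Converse for the Transmitter

Fix $\lambda>0$ and the triple matched to it. Let $P^\star$ be the law of $\sum_{j\ge1}jZ_j$, where the $Z_j$ are independent Poisson variables with means
$$\mathbf E Z_j=\frac{(\rho^j-\sigma^j)(1-z^j)}{j}.$$
By (5) and (8), $P^\star$ has mean $\lambda$ and generating function
$$\sum_iP^\star(i)\xi^i=e^{-F}\,\frac{(1-\sigma\xi)(1-z\rho\xi)}{(1-\rho\xi)(1-z\sigma\xi)}.\tag{15}$$
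Define
$$\psi(x,y)=nF-uW(x,y)-vB(x,y)+c|x|$$
if $q_n=0$, and $\psi(x,y)=-\infty$ otherwise.

**Lemma 5.** *For every $n$ and every $y\in\mathbb N^n$,*
$$\sum_xP^{\star n}(x)\,e^{\psi(x,y)}\le\frac{1-z\sigma}{1-z\rho}.\tag{16}$$

*Proof.* Let $\beta_k$ be the coefficient of $\xi^k$ in $(1-\sigma\xi)/(1-\rho\xi)$. Thus $\beta_0=1$, and $\beta_k=(1-\sigma/\rho)\rho^k$ for $k\ge1$. Define two distributions on $\mathbb N$:
$$p(i)=\frac{1-z\rho}{1-z\sigma}\,\beta_iz^i,\qquad\pi(k)=\frac{1-\rho}{1-\sigma}\,\beta_k.$$
Multiplying generating functions and using (15) shows that $p*P^\star=\pi$.

We claim that, for all $i,j\in\mathbb N$,
$$\sum_{k:\,(k-j)^+=i}\pi(k)K(j|k)=\frac{1-\rho}{1-z\sigma}\,w(j)\rho^j\beta_iz^i=r(j)p(i).\tag{17}$$
For $i\ge1$, the only term is $k=i+j$, and $\beta_{i+j}=\beta_i\rho^j$. For $i=0$, the claim reduces to $\sum_{k\le j}\beta_k\sigma^{j-k}=\rho^j$. This holds because the left side is the coefficient of $\xi^j$ in $1/(1-\rho\xi)$.

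Now run the rule $K$ with i.i.d. $P^\star$ arrivals and an independent initial backlog $q_0\sim p$. By (17) and induction, the backlog after each slot has law $p$ and is independent of the outputs so far, which are i.i.d. with law $r$. Keeping only the event $q_0=0$ gives
$$\prod_tr(y_t)\ge p(0)\sum_xP^{\star n}(x)\prod_tK(y_t|k_t).$$
When $q_0=q_n=0$, we have $\sum_td_t=|x|$, so (6) gives $\prod_tK(y_t|k_t)=e^{\psi(x,y)}\prod_tr(y_t)$. Dividing by $p(0)\prod_tr(y_t)>0$ proves (16). ∎

Let $N=n\lambda+O(1)$ be an integer, and let $P_N$ be $P^{\star n}$ conditioned on $|x|=N$. The law $P^\star$ has mean $\lambda$, finite variance, and positive mass at $0$ and $1$. By the local central limit theorem [18], $P^{\star n}(|x|=N)$ is of order $n^{-1/2}$. Hence, uniformly in $y$,
$$\sum_xP_N(x)\,e^{\psi(x,y)}=O(\sqrt n).\tag{18}$$

If $(x,y)$ is admissible and $|x|=N$, then by (P3),
$$\psi(x,y)\ge nF+(c-uD-v\kappa)N=nL(\lambda)+O(1).$$
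Therefore, for every $y$,
$$P_N\{x:(x,y)\text{ is admissible}\}\le e^{-nL(\lambda)+O(\log n)}.\tag{19}$$

Consider any feasible $f$, causal or not. By (19),
$$1=\sum_y\sum_xP_N(x)f(y|x)\le e^{-nL(\lambda)+O(\log n)}\sum_y\max_{|x|=N}f(y|x).\tag{20}$$
Taking $N=\lfloor n\lambda\rfloor$ gives $\mathcal L_n(f,\lambda)\ge nL(\lambda)-O(\log n)$. With (13), this proves Theorem 1.

For the geometric source and any $\lambda>0$,
$$P_c(f)\ge(1+\lambda_0)^{-n}e^{-s_0n\lambda}\,e^{\mathcal L_n(f,\lambda)}.$$
So the exponent is at most $\log(1+\lambda_0)+s_0\lambda-L(\lambda)$. Minimizing over $\lambda$ and using (14) completes the proof of Theorem 2. ∎

## IV. Jamming a Covert Timing Channel

Suppose now that the arrivals are produced by a sender who wants to signal to the observer through their timing. The mechanism then acts as a jammer, as in [4].

In the *information game*, the sender chooses a law for $X\in\mathbb N^n$ with $\mathbf E|X|\le n\lambda$. The jammer chooses a feasible mechanism, and the payoff is $I(X;Y)/n$.

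In the *coding problem*, each codeword has at most $n\lambda$ packets. The sender and receiver share randomness that the jammer does not see. The jammer observes the whole codeword and may choose any admissible output. The capacity is the supremum of the rates at which the error probability can be made to vanish, uniformly over jammers.

**Theorem 3.** *Let $\lambda>0$, $D>0$, and $\kappa\ge0$.*

1. *Against the causal jammer $f_n^\star$, every input with $\mathbf E|X|\le n\lambda$ has $I(X;Y)\le nL(\lambda)+o(n)$, uniformly over inputs.*
2. *If $X\sim P^{\star n}$, then every channel with $\mathbf EW\le D\,\mathbf E|X|$ and $\mathbf EB\le\kappa\,\mathbf E|X|$ has $I(X;Y)\ge nL(\lambda)-O(\log n)$. The channel need not be causal or satisfy (A1). The same holds if $X\sim P_N$.*
3. *The capacity is $L(\lambda)$. At any higher rate, the probability of correct decoding against $f_n^\star$ vanishes exponentially, even if the sender has feedback.*

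*Remark 3.* By parts 1 and 2, the max–min and min–max payoffs both converge to $L(\lambda)$, and $(P^{\star n},f_n^\star)$ is an asymptotic saddle point. The value is the same whether or not the jammer must be causal, and whether its budgets are imposed surely or in expectation. The average-delay jammer of [4] corresponds to $\kappa=0$.

### A. Proof of Theorem 3

For part 1, use $I(X;Y)\le\mathbf E\log\big(f_n^\star(Y|X)/R_n(Y)\big)$ and apply (9) with $s=L'(\lambda)$.

For part 2, form $Y'$ from $Y$ by adding the final backlog $q_n$ to the last coordinate. This enforces (A1) and increases neither $W$ nor $B$. Since $\mathbf Eq_n\le\mathbf E|X|$ and the geometric law maximizes entropy for a given mean,
$$I(X;Y')\le I(X;Y)+H(q_n)\le I(X;Y)+O(\log n).$$
The variational formula for relative entropy gives
$$I(X;Y')\ge\mathbf E\,\psi(X,Y')-\log\sum_yP_{Y'}(y)\sum_xP_X(x)\,e^{\psi(x,y)}.$$
The first term is at least $nF+(c-uD-v\kappa)\mathbf E|X|=nL(\lambda)+O(1)$. The logarithm is at most $O(\log n)$ by (16) or (18).

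For part 3, let $R<L(\lambda)$. Use the shared randomness to draw $\lceil e^{nR}\rceil$ independent codewords from $P_N$, with $N=\lfloor n\lambda\rfloor$. The receiver looks for a unique codeword that is admissible with the output. The transmitted codeword always qualifies, and the others are independent of the output. By (19), the error probability is at most $e^{n(R-L(\lambda))+O(\log n)}$.

Conversely, fix the shared randomness and any private randomness of the sender and receiver. With feedback, the input is a causal function $x(m,y)$ of the message $m$ and the output. Since $f_n^\star$ is causal, the probability of $y$ given $m$ is $f_n^\star(y|x(m,y))$. Each $y$ is decoded to one message, so the probability of correct decoding is at most $e^{-nR+\mathcal L_n(f_n^\star,\lambda)}$. The claim follows from (13). ∎

### B. Application to Continuous Time

Let the arrivals be a finite multiset $x$ in $[0,T)$ and the transmissions a finite multiset in $[0,T]$. The pair is admissible if the arrivals can be matched to distinct transmissions, each no earlier than its arrival, with total delay at most $D|x|$ and at most $\kappa|x|$ transmissions unmatched.

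The leakage is the infimum of the log total mass of a measure $\nu$ satisfying $\nu\ge f(\cdot|x)$ whenever $|x|\le\lambda T$. For countably many outputs, this reduces to (2).

**Theorem 4.** *As $T\to\infty$, the minimum leakage per unit time over feasible mechanisms, with or without causality, converges to*
$$L_c=\lambda(1+\kappa)\log\Big(1+\frac1{\omega_c+\lambda D(1+\kappa)}\Big)-\lambda\kappa\log\Big(1+\frac1{\omega_c+\lambda D\kappa}\Big).$$
*Here $\omega_c\ge0$ solves $\omega_c(1+\omega_c)=\lambda^2D^2\kappa(1+\kappa)$, and the second term is zero if $\kappa=0$. The same quantity is the limiting value of the information game and the capacity.*

*Proof.* Fix $\delta\in(0,D)$. Divide the interval into $n=\lceil T/\delta\rceil$ slots of length $\delta$, the last possibly shorter.

For the upper bounds, run $f_n^\star$ with delay budget $D/\delta-1$, and transmit at the end of each slot. A packet that waits $i$ slots is delayed by at most $(i+1)\delta$, so this mechanism is causal and feasible. By (13) and Theorem 3, all three rates are asymptotically at most $L(\lambda\delta,D/\delta-1,\kappa)/\delta$.

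For the lower bounds, take any feasible continuous-time mechanism and build a slotted one as follows. Place the $x_t$ arrivals independently and uniformly in slot $t$, apply the given mechanism, and count the transmissions in each slot. A delay $\tau$ becomes at most $\tau/\delta+1$ slots, so the slotted mechanism is feasible with budget $D/\delta+1$. The image of $\nu$ under counting dominates it, so its leakage is no larger.

Now apply (20) with $N=\lfloor\lambda T\rfloor=n\lambda\delta+O(1)$. For the game and the coding problem, the sender and receiver perform the same placing and counting, and use the input $P_N$ as in Theorem 3. All three rates are asymptotically at least $L(\lambda\delta,D/\delta+1,\kappa)/\delta$.

Finally, let $\delta\to0$. In (3), $\omega\to\omega_c$. The first two arguments differ by $\lambda\delta(1+\kappa)$ and tend to $\omega_c+\lambda D(1+\kappa)$. The last two differ by $\lambda\delta\kappa$ and tend to $\omega_c+\lambda D\kappa$. Since $g'(a)=\log(1+1/a)$, both bounds converge to $L_c$. ∎

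*Remark 4.* The converse uses arrival times that have a density. It therefore holds even if $\nu\ge f(\cdot|x)$ is required only for almost every $x$. In particular, it applies to a Poisson source conditioned on having at most $\lambda T$ arrivals.

*Remark 5.* Periodic dumping meets the delay budget on every input only if its period is at most $D$. With period $D$, counting its outputs gives the leakage rate
$$\frac{g(\lambda D)}{D}=\lambda\log\Big(1+\frac1{\lambda D}\Big)+\frac{\log(1+\lambda D)}{D}.$$
The first term is the optimum for $\kappa=0$, and the second is unbounded in $\lambda$. By contrast, $L_c$ increases to $(\sqrt{1+\kappa}-\sqrt\kappa)^2/D$. Thus, in heavy traffic, one dummy per real packet reduces the leakage by the factor $3+2\sqrt2$.

### C. Application to Single-Packet Slots

Let $x,y\in\{0,1\}^n$, let $\kappa=0$, and let $x$ contain exactly $N=\lfloor n\lambda\rfloor$ packets, where $0<\lambda<1$. Move the $i$th packet of a sequence from its slot $t_i$ to slot $t_i-i+1$. This is a bijection onto the sequences in $\mathbb N^{n-N+1}$ with sum $N$. Applied to both $x$ and $y$, it preserves the delay of every packet, and hence admissibility. By (9) and (20), the minimum leakage per slot converges to
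$$(1-\lambda)\Big[g\Big(\frac{\lambda(1+D)}{1-\lambda}\Big)-g\Big(\frac{\lambda D}{1-\lambda}\Big)\Big].$$
The bijection does not preserve causality, so for causal mechanisms we claim this only as a lower bound.

## Appendix: Proofs of Propositions 1 and 3

### A. The Matched Triple

Given $(u,v,c)$, put $(\rho_0,\rho_1,\rho_2,\rho_3)=(\rho,z\rho,\sigma,z\sigma)$ and $a_i=\rho_i/(1-\rho_i)$. Differentiating the series (5) gives
$$\partial_uF=a_1-a_3,\qquad\partial_vF=a_2-a_3,\qquad-\partial_cF=a_0-a_1-a_2+a_3.$$
Thus the triple is matched to $\lambda$ exactly when $a_i=m+\alpha_i$ for some real $m$, where
$$(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=\lambda\big((1+D)(1+\kappa),\ D(1+\kappa),\ (1+D)\kappa,\ D\kappa\big).$$

Let $A=\alpha_0\alpha_3=\alpha_1\alpha_2=\omega(1+\omega)$ and $S=\alpha_1+\alpha_2$, so that $\alpha_0+\alpha_3=S+\lambda$. For any numbers of the form $a_i=m+\alpha_i$,
$$a_0a_3=a_1a_2+\lambda m,\qquad(1+a_0)(1+a_3)=(1+a_1)(1+a_2)+\lambda(1+m).\tag{21}$$
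It follows that
$$a_0a_3(1+a_1)(1+a_2)-a_1a_2(1+a_0)(1+a_3)=\lambda\big(m(1+m)-A\big).$$
Hence the relation $\rho_0\rho_3=\rho_1\rho_2$ is equivalent to $m\in\{\omega,-1-\omega\}$. Since $a_3\ge0$, we have $m\ge-\alpha_3\ge-\sqrt A>-1-\omega$. So a matched triple must have $m=\omega$.

Conversely, for $m=\omega$, the prices $c=-\log\rho_0$, $u=\log(\rho_0/\rho_1)$, and $v=\log(\rho_0/\rho_2)$ are positive and matched to $\lambda$. This proves existence and uniqueness.

Substituting $g(a_i)=-\log(1-\rho_i)-a_i\log\rho_i$ into (3) gives
$$L(\lambda)=F+c\lambda-u\lambda D-v\lambda\kappa=F+s\lambda.\tag{22}$$

### B. Proofs of (P1)–(P3)

Let $\Phi(\lambda)$ and $s(\lambda)$ be the values of $F$ and $s$ at the matched triple. Both are smooth in $\lambda>0$. By (5),
$$e^{\Phi}=\frac{(1+a_0)(1+a_3)}{(1+a_1)(1+a_2)}.$$
The denominator equals $(1+\omega)(1+2\omega+S)$. Using (21) and $1+2\omega=\sqrt{1+4A}$, we obtain
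$$\Phi(\lambda)=\log\bigg(1+\frac1{\sqrt{\lambda^{-2}+4D(1+D)\kappa(1+\kappa)}+D+\kappa+2D\kappa}\bigg).$$
Hence $\Phi'>0$, and $\Phi(\lambda)\to L_\infty$ as $\lambda\to\infty$.

By the chain rule and (8),
$$\Phi'=\lambda Du'+\lambda\kappa v'-\lambda c'=-\lambda s'.$$
Differentiating (22) then gives $L'=s$, which completes (P3). It also gives $L''=-\Phi'/\lambda<0$.

Next, $g(a)-\log(1+a)\to1$ as $a\to\infty$. If $\kappa>0$, all four $a_i$ tend to infinity with $\lambda$. If $\kappa=0$, then $a_0,a_1\to\infty$ and $a_2=a_3=0$. In both cases $L-\Phi\to0$, so $L\to L_\infty$. A strictly concave function with a finite limit at infinity has a positive derivative. Continuity at $0$ and $L(0)=0$ are immediate from (3). This proves (P1) and (P2). ∎

### C. Proof of (P4)

Fix $s>0$ and let $\varphi_a(t)=e^{-at}(1-e^{-t})$. By (5),
$$F(u,v,s+uD+v\kappa)=\sum_{j\ge1}\frac{e^{-js}}j\,\varphi_D(ju)\,\varphi_\kappa(jv).$$
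Suppose $\kappa>0$. By dominated convergence, the right side extends continuously to $(u,v)\in[0,\infty]^2$. It vanishes on the boundary and is positive inside, so it attains its maximum at an interior point. If $\kappa=0$, the last factor is $1$ and the same argument applies to $u$ alone.

At the maximizer, $\partial_uF+D\,\partial_cF=0$ and $\partial_vF+\kappa\,\partial_cF=0$. The maximizing triple is therefore matched to $\lambda'=-\partial_cF>0$. By (22), the maximum equals $L(\lambda')-s\lambda'$, which is at most $h(s)$. ∎
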